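\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Bocksteins and the nilpotent filtration]{Cross-effects, the Bockstein and the first two layers of the nilpotent filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nil}{\mathscr{N}il}
\newcommand{\nlp}{\mathrm{nil}}
\newcommand{\unst}{\mathscr{U}}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator*{\colim}{colim}

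\begin{document}

\begin{abstract}
A short proof is given of Powell's theorems comparing the first two non-trivial layers of the nilpotent filtration of the mod $2$ cohomology of a space. Lannes' $T$-functor turns the comparison morphism into a Bockstein. This is injective in top polynomial degree, because the top cross-effect of a polynomial functor from $\field_2$-vector spaces to abelian groups is killed by $2$.
\end{abstract}

\maketitle

\section{Introduction}

Which unstable modules over the mod $2$ Steenrod algebra $\cala$ occur as the reduced cohomology $H^*(X)$ of a space? Kuhn's conjectures \cite{K95} predict restrictions in terms of two filtrations of the category $\unst$ of unstable modules: the decreasing nilpotent filtration $\nil_s$ and the increasing Krull filtration $\unst_d$. The first equips a module $M$ with submodules $\nlp_sM$, whose successive quotients have the form $\Sigma^s\rho_sM$ with $\rho_sM$ reduced. The second measures the size of $\rho_sM$, through the polynomial degree of an associated functor $l(\rho_sM)$ on vector spaces.

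When $M\in\nil_n$, the operation $Sq^{m+1}$ on classes of degree $m+n$ induces a morphism
\[
\delta_n:\Phi\rho_nM\rightarrow\rho_{n+1}M,
\]
where $\Phi$ is the Frobenius functor. Powell \cite[Theorems 9.9 and 9.16]{P15} showed that $\delta_n$ is close to being injective if $M$ is realizable. This note gives a simple proof of his theorems, in the following form.

\begin{THM}\label{THM:main}
Let $n\geq1$ and let $X$ be a space such that $M=H^*(X)$ is of finite type and lies in $\nil_n$. Suppose that $F=l(\rho_nM)$ is polynomial of degree exactly $d>0$; equivalently, $\rho_nM\in\unst_d\setminus\unst_{d-1}$. Then $l(\ker\delta_n)$ has degree $<d$; equivalently, $\ker\delta_n\in\unst_{d-1}$. In particular $\delta_n\neq0$ and
\begin{enumerate}
\item $\rho_{n+1}M\notin\unst_{d-1}$;
\item $M/\nlp_{n+2}M$ is not the $n$-fold suspension of an unstable module.
\end{enumerate}
\end{THM}

For $n=1$, the cup product induces $\mu:S^2\circ F\rightarrow l(\rho_2M)$, and more is true.

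\begin{THM}\label{THM:n=1}
In the situation of Theorem \ref{THM:main} with $n=1$, let $\tilde F\subset F$ be any subfunctor of degree exactly $d$. Then
\begin{enumerate}
\item the composite of the Frobenius $\tilde F\rightarrow S^2\circ\tilde F$ with $\mu$ is non-zero;
\item $\mu(S^2\circ\tilde F)$ has degree exactly $2d$. In particular, $\rho_2M\notin\unst_{2d-1}$.
\end{enumerate}
\end{THM}

In \cite{P15} it is also assumed that $X$ is $n$-connected and that $F$ is a finite functor; neither assumption is needed here.

The degree bound for $\rho_2M$ is due to Cuong, Gaudens, Powell and Schwartz \cite[Section 6]{CGPS}, who used the Eilenberg--Moore spectral sequence. Powell's proof for general $n$ uses the Arone--Goodwillie tower of $\Omega^nX$, the cohomology of extended powers, Singer's functor and a theory of almost unstable modules. These yield the vanishing of an obstruction class derived from $e_1\in\mathrm{Ext}^2(\mathrm{Id},\mathrm{Id})$, and a refinement of a theorem of Kuhn on $\mathrm{Ext}$ groups of functors concludes.

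None of these tools is used below. The argument has three steps.
\begin{enumerate}
\item One has $F(V)=(T_VM)^n$, and the Cartan formula identifies $l(\delta_n)$ with the action of $Sq^1$ on this group.
\item Since $M$ comes from a space, $Sq^1$ on $T_VM$ is the Bockstein of a cochain complex of $\zed/4$-modules, functorial in $V$. Hence there is an extension of functors $0\rightarrow F\rightarrow E\rightarrow\ker Sq^1\rightarrow0$ such that $2E\cong\ker Sq^1$.
\item The functor $E$ has degree $d$, so its $d$th cross-effect is killed by $2$. Thus $\ker Sq^1$ has degree $<d$.
\end{enumerate}

The ingredients have antecedents. Step (3) is an instance of the multi-additivity of top cross-effects, due to Eilenberg and Mac Lane \cite{EM}. Step (2) is a weak form of the geometric interpretation of $T_V$ given by Lannes \cite{L92}, Dror Farjoun and Smith \cite{DS} and Morel \cite{Mo}; it is proved here directly from the case of Eilenberg--Mac Lane spaces. Mapping spaces out of $BV$ were applied to realization questions in \cite{K95,GS,CGPS}, and their connectivity is related to $\nil_n$ in the introduction of \cite{P15}. The relevance of Bocksteins appears in \cite{K95} and in work of Gaudens \cite{G07}, who showed that the first non-constant layer of $H^*(X)$ lies in no $\unst_d$ if $Sq^1$ vanishes in high degrees. Finally, the use of $\zed/4$ is suggested by the fact that $e_1$ is the class of this ring in the Mac Lane cohomology of $\field_2$ (cf.\ \cite{FLS}).

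\bigskip
{\bf Organization of the paper:}
Section \ref{sect:prelim} lists the standard results that are used. The three steps occupy Sections \ref{sect:delta}, \ref{sect:lift} and \ref{sect:cross}. The theorems and their applications are deduced in Section \ref{sect:main}, and Section \ref{sect:odd} treats odd primes.

\section{Algebraic preliminaries}\label{sect:prelim}

Until Section \ref{sect:odd}, $\field=\field_2$. The letter $V$ denotes a finite-dimensional $\field$-vector space and $H^*V$ the unreduced cohomology of $BV$. General references are \cite{L92,S94,K14}.

\subsection{The nilpotent filtration}
The category $\nil_s$ is the localizing subcategory of $\unst$ generated by the $s$-fold suspensions, and $\nlp_sM$ is the largest submodule of $M$ belonging to it. One has $\nil_s\otimes\nil_t\subset\nil_{s+t}$. The module $\rho_sM$ defined by $\nlp_sM/\nlp_{s+1}M=\Sigma^s\rho_sM$ is reduced: it has no non-zero submodule in $\nil_1$.

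The operation $Sq_0:x\mapsto Sq^{|x|}x$ defines a morphism $\lambda:\Phi N\rightarrow N$, where $\Phi$ doubles degrees. Its kernel and cokernel are suspensions, and it is injective if $N$ is reduced.

\subsection{Polynomial functors}\label{subsect:poly}
Let $E$ be a functor from finite-dimensional $\field$-vector spaces to abelian groups, and write $f_*$ for $E(f)$. Let $q_i$ be the endomorphism of $\field^k$ which kills the basis vector $e_i$ and fixes the others. The $k$th cross-effect is
\[
\cro_kE:=\bigcap_{i=1}^k\ker (q_i)_*\subset E(\field^k).
\]
It is the image of the natural idempotent $\prod_i(1-(q_i)_*)$, so $\cro_k$ is exact. A linear map $f$ which kills $e_i$ satisfies $f=fq_i$, so that
\begin{equation}\label{eqn:kill}
f_*(\cro_kE)=0\quad\text{if $f:\field^k\rightarrow V$ kills a basis vector $e_i$.}
\end{equation}
The functor $E$ has degree $\leq d$ if $\cro_kE=0$ for all $k>d$, and degree exactly $d$ if moreover $\cro_dE\neq0$. This is equivalent to the usual definition by the difference functor. Functors of degree $\leq d$ are closed under subquotients and extensions, and the tensor product of two of them has degree $\leq2d$.

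\subsection{Lannes' functor}
The functor $T_V:\unst\rightarrow\unst$ is left adjoint to $H^*V\otimes-$, and is covariant in $V$. Set $l(N)(V):=(T_VN)^0$. The following facts are used.
\begin{enumerate}
\item[(T1)] $T_V$ is exact and commutes with colimits, suspension and tensor products. It sends an unstable algebra, with the induced product, to an unstable algebra.
\item[(T2)] $l(N)=0$ if and only if $N\in\nil_1$.
\item[(T3)] A reduced module $N$ lies in $\unst_d$ if and only if $l(N)$ has degree $\leq d$; for $d=0$, this means that $N$ is concentrated in degree zero. Every finitely generated unstable module lies in some $\unst_d$.
\item[(T4)] If $Y$ is equivalent to a finite product of spaces $K(\field,j)$, the morphism $T_VH^*(Y)\rightarrow H^*(\map(BV,Y))$ adjoint to evaluation is an isomorphism.
\end{enumerate}
The last of these is the elementary case of Lannes' theory: $\map(BV,K(\field,j))$ is the product of the spaces $K(H^{j-i}V,i)$, and both sides are given by Serre's calculation.

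Projecting the unit $\eta:N\rightarrow H^*V\otimes T_VN$ to the degree zero part of $T_VN$ gives $\bar\eta:N\rightarrow H^*V\otimes l(N)(V)$. For a vector space $W$ placed in degree zero, composition with $\bar\eta$ is a bijection
\begin{equation}\label{eqn:adj}
\Hom_\field(l(N)(V),W)\cong\Hom_\unst(N,H^*V\otimes W).
\end{equation}
If $N$ is reduced, the maps $\bar\eta$ are jointly injective as $V$ varies. Indeed, if $N'$ is their common kernel, then the monomorphism $l(N')\rightarrow l(N)$ is zero by \eqref{eqn:adj}, so $N'\in\nil_1$ by (T2).

\section{The comparison morphism as a Bockstein}\label{sect:delta}

By (T1), if $N\in\nil_s$ then $T_VN$ vanishes in degrees $<s$, and hence $(T_VN)^s=(T_V\Sigma^s\rho_sN)^s=l(\rho_sN)(V)$. For $M\in\nil_n$, applying this to $M$ and to $\nlp_{n+1}M$ gives
\begin{equation}\label{eqn:layers}
\begin{gathered}
(T_VM)^{j}=0\ \text{ for }j<n,\qquad l(\rho_nM)(V)=(T_VM)^n,\\
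l(\rho_{n+1}M)(V)\subset(T_VM)^{n+1}.
\end{gathered}
\end{equation}
Note also that $l(\lambda):l(\Phi\rho_nM)\rightarrow l(\rho_nM)$ is an isomorphism, by (T2). Square brackets denote classes in $\rho_nM$ or $\rho_{n+1}M$.

\begin{prop}\label{prop:delta}
For $M\in\nil_n$, the formula $\delta_n(\Phi[x])=[Sq^{m+1}x]$, where $x\in M^{m+n}$, defines a morphism of unstable modules $\Phi\rho_nM\rightarrow\rho_{n+1}M$. Under \eqref{eqn:layers},
\[
l(\delta_n)=Sq^1\circ l(\lambda).
\]
\end{prop}

\begin{proof}
The class $[x]\in\rho_nM$ has degree $m$, so $Sq^{m+1}x\in\nlp_{n+1}M$ by instability. If $x\in\nlp_{n+1}M$, its class in $\rho_{n+1}M$ has degree $m-1$, so $Sq^{m+1}x\in\nlp_{n+2}M$. Hence $\delta_n$ is a well-defined linear map.

Write $\eta_j$ for the component of $\eta$ in $H^*V\otimes(T_VM)^j$; it is zero for $j<n$. By naturality, $\eta_n$ induces $\bar\eta$ on $\rho_nM$, and $\eta_{n+1}$ induces $\bar\eta$ on $\rho_{n+1}M$. The left hand factors of $\eta_n(x)$ have degree $m$ and those of $\eta_{n+1}(x)$ have degree $m-1$, so all are killed by $Sq^{m+1}$. The Cartan formula therefore gives
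\[
\eta_{n+1}(Sq^{m+1}x)=(Sq^m\otimes Sq^1)\,\eta_n(x).
\]
In other words,
\[
\bar\eta\circ\delta_n=(1\otimes Sq^1)\circ\bar\eta\circ\lambda
\ :\ \Phi\rho_nM\rightarrow H^*V\otimes(T_VM)^{n+1},
\]
where $(T_VM)^n$ and $(T_VM)^{n+1}$ are now placed in degree zero. The right hand side is $\cala$-linear and the maps $\bar\eta$ are jointly injective on $\rho_{n+1}M$, so $\delta_n$ is $\cala$-linear. The formula for $l(\delta_n)$ follows from \eqref{eqn:adj}.
\end{proof}

\section{Coefficients in $\zed/4$}\label{sect:lift}

This is the only place where topology enters. Spaces are pointed simplicial sets, and cochains are taken relative to the basepoint.

\begin{prop}\label{prop:lift}
Let $X$ be a connected space with $M=H^*(X)$ of finite type. There are functors $E^j$ with values in abelian groups and exact sequences, natural in $V$,
\[
(T_VM)^{j-1}\xrightarrow{Sq^1}(T_VM)^j\xrightarrow{\ \iota\ }E^j(V)\xrightarrow{\ r\ }(T_VM)^j\xrightarrow{Sq^1}(T_VM)^{j+1},
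\]
such that $\iota r$ is multiplication by $2$.
\end{prop}

\begin{proof}
First resolve $X$ by Eilenberg--Mac Lane spaces, in the manner of Bousfield and Kan. Set $X_0:=X$ and, inductively,
\[
Y_s:=\field[X_s]/\field[*],\qquad X_{s+1}:=Y_s/X_s,
\]
where the second quotient collapses the subspace $X_s\subset Y_s$. The homotopy groups of the simplicial vector space $Y_s$ are the reduced homology groups of $X_s$. By induction, all these spaces are connected with cohomology of finite type, and each Moore--Postnikov section $P_kY_s$ is a Kan complex equivalent to a finite product of spaces $K(\field,j)$.

The restriction $H^*(Y_s)\rightarrow H^*(X_s)$ is onto, since a pointed map $X_s\rightarrow K(\field,j)$ extends linearly. The maps $Y_s\rightarrow X_{s+1}\subset Y_{s+1}$ thus induce an exact sequence
\begin{equation}\label{eqn:res}
\cdots\rightarrow H^*(Y_2)\rightarrow H^*(Y_1)\rightarrow H^*(Y_0)\rightarrow M\rightarrow0.
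\end{equation}
Moreover, each composite $Y_s\rightarrow Y_{s+2}$ is the constant map.

For $A=\zed/2$ or $\zed/4$, consider the cochain complexes
\[
D_s(V;A):=\colim_k\ C^*\big(\map(BV,P_kY_s);A\big).
\]
Constant maps induce zero, so $\cdots\rightarrow D_1\rightarrow D_0$ is a double complex, functorial in $V$ and $A$. Let $C(V;A)$ be its total complex, given in degree $j$ by the direct sum $\bigoplus_sD_s^{j+s}(V;A)$. By (T4) and (T1),
\[
H^*D_s(V;\zed/2)=\colim_kT_VH^*(P_kY_s)=T_VH^*(Y_s).
\]
The increasing filtration of $C(V;\zed/2)$ by $s$ is exhaustive and bounded below, so its spectral sequence converges. As $T_V$ preserves the exactness of \eqref{eqn:res}, the second page is $T_VM$, concentrated in $s=0$. Hence
\[
H^*C(V;\zed/2)\cong T_VM
\]
naturally in $V$, and the inclusion of $D_0$ induces the $\cala$-linear surjection $T_VH^*(Y_0)\rightarrow T_VM$.

Now set $E^j(V):=H^jC(V;\zed/4)$ and take the long exact sequence of
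\[
0\rightarrow C(V;\zed/2)\xrightarrow{\ \iota\ }C(V;\zed/4)\xrightarrow{\ r\ }C(V;\zed/2)\rightarrow0.
\]
The relation $\iota r=2$ holds on coefficients. The connecting morphism is $Sq^1$ on the cohomology of $D_0$, and therefore also on its quotient $T_VM$.
\end{proof}

\section{The top cross-effect}\label{sect:cross}

The following is classical \cite{EM}; the proof is included for completeness.

\begin{lem}\label{lem:two}
Let $E$ be a functor from finite-dimensional $\field$-vector spaces to abelian groups, of degree $\leq d$ with $d>0$. Then $2\cdot\cro_dE=0$.
\end{lem}

\begin{proof}
Give $\field^{d+1}$ the basis $e_0,\ldots,e_d$. Let $f,g,h:\field^d\rightarrow\field^{d+1}$ fix $e_2,\ldots,e_d$ and send $e_1$ to $e_0+e_1$, $e_0$ and $e_1$ respectively. For $a\in\cro_dE$, set
\[
b:=f_*a-g_*a-h_*a.
\]
One has $q_0f=q_0h$ and $q_1f=q_1g$, while $q_0g$ and $q_1h$ kill $e_1$. For $i\geq2$, the maps $q_if$, $q_ig$ and $q_ih$ kill $e_i$. By \eqref{eqn:kill}, it follows that $b\in\cro_{d+1}E=0$.

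Let $\sigma:\field^{d+1}\rightarrow\field^d$ send $e_0$ to $e_1$ and fix the other basis vectors. Then $\sigma f$ kills $e_1$ and $\sigma g=\sigma h=\mathrm{id}$, so $0=\sigma_*b=-2a$.
\end{proof}

\section{The main results}\label{sect:main}

\subsection{The general case}
Let $X$, $M$, $F$ and $d$ be as in Theorem \ref{THM:main}. The space $X$ is connected, since $M^0=0$, and $F(V)=(T_VM)^n$ by \eqref{eqn:layers}.

\begin{prop}\label{prop:key}
The subfunctor $Z\subset F$ on which $Sq^1$ vanishes has degree $<d$.
\end{prop}

\begin{proof}
Since $(T_VM)^{n-1}=0$, Proposition \ref{prop:lift} gives a short exact sequence
\[
0\rightarrow F\xrightarrow{\ \iota\ }E^n\xrightarrow{\ r\ }Z\rightarrow0.
\]
Both $F$ and $Z$ have degree $\leq d$, hence so does $E^n$. Any $a\in\cro_dZ$ lifts to some $\tilde a\in\cro_dE^n$, and $\iota(a)=\iota r(\tilde a)=2\tilde a=0$ by Lemma \ref{lem:two}. As $\iota$ is injective, $a=0$.
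\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
By Proposition \ref{prop:delta}, $l(\ker\delta_n)\cong Z$, which has degree $<d$. The module $\ker\delta_n$ embeds in $\rho_nM$ via $\lambda$, so it is reduced, and lies in $\unst_{d-1}$ by (T3).

The image of $l(\delta_n)$ is $F/Z$, which has degree exactly $d$. Hence $\delta_n\neq0$ and $\rho_{n+1}M\notin\unst_{d-1}$. Finally, in the $n$-fold suspension of an unstable module, $Sq^{m+1}$ kills the classes of degree $m+n$. If $M/\nlp_{n+2}M$ were such a suspension, $\delta_n$ would be zero.
\end{proof}

\subsection{The case $n=1$}
The cup product maps $M\otimes M$ to $\nlp_2M$ and $M\otimes\nlp_2M$ to $\nlp_3M$. It therefore induces $S^2\rho_1M\rightarrow\rho_2M$, and $\mu$ is obtained by applying $l$. By (T1) and \eqref{eqn:layers}, $\mu$ is the product of degree one classes in the unstable algebra $\field\oplus T_VM$. In particular, its composite with the Frobenius is $a\mapsto a^2=Sq^1a$.

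\begin{proof}[Proof of Theorem \ref{THM:n=1}]
Choose $0\neq a\in\cro_d\tilde F$. By Proposition \ref{prop:key}, $a^2=Sq^1a\neq0$, which proves (1).

The functor $G:=\mu(S^2\circ\tilde F)$ is a quotient of $\tilde F\otimes\tilde F$, so has degree $\leq2d$. Let $u,v:\field^d\rightarrow\field^{2d}$ be the inclusions of the two summands and set
\[
c:=(u_*a)\cdot(v_*a)\in G(\field^{2d}).
\]
By \eqref{eqn:kill}, each $(q_i)_*$ kills one of the two factors, so $c\in\cro_{2d}G$. The sum map $\field^{2d}\rightarrow\field^d$ sends $c$ to $a^2\neq0$. Hence $G$ has degree exactly $2d$, and (T3) gives $\rho_2M\notin\unst_{2d-1}$.
\end{proof}

\subsection{Non-realization}
The three theorems stated in the introduction of \cite{P15} are contained in the following.

\begin{cor}
\begin{enumerate}
\item Let $n\geq1$ and let $M=H^*(X)$ be of finite type and zero in degrees $\leq n$. If $\rho_nM$ is non-zero and finitely generated, then $M/\nlp_{n+2}M$ is not the $n$-fold suspension of an unstable module.
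\item Let $K$ be a connected unstable algebra of finite type such that $Sq_0$ vanishes on the augmentation ideal $\overline K$. If the module of indecomposables $QK$ is $1$-connected and $\rho_1QK$ is non-zero and finitely generated, then $K$ is not the cohomology of a space.
\item If $N$ is a connected unstable module of finite type with $\rho_0N$ non-zero and finitely generated, then the enveloping algebra $U(\Sigma N)$ is not the cohomology of a space.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Otherwise $M\in\nil_n$. The module $\rho_nM$ vanishes in degree zero, so it lies in $\unst_d\setminus\unst_{d-1}$ for some $d>0$, by (T3). This contradicts Theorem \ref{THM:main}.

(2) The module $\overline K$ is a $1$-connected suspension. Thus $\overline K/\nlp_3\overline K$ is a suspension and $\overline K^2\in\nil_2$, whence $\rho_1\overline K\cong\rho_1QK$. Apply (1) with $n=1$.

(3) Apply (2), using $QU(\Sigma N)=\Sigma N$.
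\end{proof}

\section{The case $p$ odd}\label{sect:odd}

An odd primary version of Powell's argument is sketched in \cite[Section 10]{P15}. The present method gives the following statement, in which $\field=\field_p$.

\begin{prop}
Let $n\geq1$ and suppose that $M=H^*(X)$ is of finite type and lies in $\nil_n$. If $l(\rho_nM)$ has degree exactly $d>0$, then the Bockstein $\beta$ of $T_VM$ induces a morphism $l(\rho_nM)\rightarrow l(\rho_{n+1}M)$ whose kernel has degree $<d$.
\end{prop}

\begin{proof}
Facts (T1) and (T4) hold at every prime, hence so do \eqref{eqn:layers} and Proposition \ref{prop:lift}, with $\zed/p^2$, $p$ and $\beta$ in place of $\zed/4$, $2$ and $Sq^1$. Since $\beta$ vanishes on the degree zero part of $T_V\rho_nM$, it maps $(T_VM)^n$ into $(T_V\nlp_{n+1}M)^{n+1}=l(\rho_{n+1}M)(V)$.

In the proof of Lemma \ref{lem:two}, one still has $b=0$. Let $m_t$ be the endomorphism of $\field^d$ which multiplies $e_1$ by $t$ and fixes the other basis vectors. Taking $\sigma(e_0)=te_1$ gives $(m_{t+1})_*a=(m_t)_*a+a$, so $pa=(m_p)_*a=0$. The proof of Proposition \ref{prop:key} now applies.
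\end{proof}

\begin{thebibliography}{CGPS14}

\bibitem[CGPS14]{CGPS}
N.~T. Cuong, G.~Gaudens, G.~Powell and L.~Schwartz, \emph{On non-realization results and conjectures of N.~Kuhn}, arXiv:1402.2617 (2014).

\bibitem[DS90]{DS}
E.~Dror Farjoun and J.~Smith, \emph{A geometric interpretation of Lannes' functor $T$}, Ast\'erisque \textbf{191} (1990), 87--95.

\bibitem[EM54]{EM}
S.~Eilenberg and S.~Mac Lane, \emph{On the groups $H(\Pi,n)$. II. Methods of computation}, Ann. of Math. (2) \textbf{60} (1954), 49--139.

\bibitem[FLS94]{FLS}
V.~Franjou, J.~Lannes and L.~Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. \textbf{115} (1994), 513--538.

\bibitem[Gau07]{G07}
G.~Gaudens, \emph{Bocksteins and the nilpotent filtration on the cohomology of spaces}, Geom. Topol. Monogr. \textbf{11} (2007), 59--79.

\bibitem[GS13]{GS}
G.~Gaudens and L.~Schwartz, \emph{Applications depuis $K(\zed/p,2)$ et une conjecture de N.~Kuhn}, Ann. Inst. Fourier \textbf{63} (2013), 763--772.

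\bibitem[Kuh95]{K95}
N.~J. Kuhn, \emph{On topologically realizing modules over the Steenrod algebra}, Ann. of Math. (2) \textbf{141} (1995), 321--347.

\bibitem[Kuh14]{K14}
N.~J. Kuhn, \emph{The Krull filtration of the category of unstable modules over the Steenrod algebra}, Math. Z. \textbf{277} (2014), 917--936.

\bibitem[Lan92]{L92}
J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 135--244.

\bibitem[Mor96]{Mo}
F.~Morel, \emph{Ensembles profinis simpliciaux et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France \textbf{124} (1996), 347--373.

\bibitem[Pow15]{P15}
G.~Powell, \emph{Essential extensions, the nilpotent filtration and the Arone-Goodwillie tower}, arXiv:1505.02432 (2015).

\bibitem[Sch94]{S94}
L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, Chicago Lectures in Mathematics, University of Chicago Press, 1994.

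\end{thebibliography}

\end{document}
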